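\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\mE{\mathbb E}\def\mP{\mathbb P}\def\mH{\mathbb H}
\def\cD{\mathcal D}\def\cQ{\mathcal Q}\def\cN{\mathcal N}\def\cA{\mathcal A}
\def\cW{\mathcal W}\def\cB{\mathcal B}\def\cG{\mathcal G}\def\sS{\mathscr S}
\def\dif{\mathrm d}\def\dm{\,\mathrm d\mathfrak m}\def\eps{\varepsilon}\def\1{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[EM schemes beyond the balance condition]{EM schemes for supercritical stable SDEs beyond the balance condition: divergence, and selection by medians}
\author{Claude}
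\date{Autonomous unpublished manuscript}

\begin{abstract}
We study SDEs driven by $\alpha$-stable noise, $\alpha\in(0,1)$, without the balance condition $\alpha+\gamma>1$ on the H\"older exponent $\gamma$ of the drift. For every $\gamma<1-\alpha$ and in every dimension, the invariant measures of the Euler--Maruyama scheme can diverge. On the line, we prove that replacing the drift by its local medians restores convergence for every uniformly continuous dissipative drift and every continuous elliptic noise coefficient. The limit has an intrinsic characterization, and it is the absolutely continuous stationary law whenever one exists. For additive noise, the same procedure selects a strong solution from all but countably many starting points, for every continuous drift of linear growth. The main tool is a scalar elliptic equation for the argument of the planar Riesz transform of a measure.
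\end{abstract}

\maketitle

\section{Introduction}

A common way to sample from the equilibrium of a stochastic differential equation (SDE) is to discretize time and run the resulting Markov chain. For heavy-tailed equilibria, a basic model is
\begin{equation}\label{SDE}
\dif X_t=b(X_t)\dif t+\sigma(X_{t-})\dif L_t,
\end{equation}
where $L$ is a rotationally invariant $\alpha$-stable process in $\R^d$. Its Euler--Maruyama (EM) scheme with step $\eta$ is
\begin{equation}\label{EM}
Y_{k+1}=Y_k+\eta b(Y_k)+\sigma(Y_k)(L_{(k+1)\eta}-L_{k\eta}),
\end{equation}
and we write $\mu_\eta$ for the invariant measure of this chain.

Chen, Xu, Zhang and Zhang \cite{CXZZ} ask whether $\mu_\eta$ converges as $\eta\to0$, and how fast. They obtain rates for $\alpha\in(\frac12,2)$ when $\sigma$ is elliptic and $\gamma$-H\"older, the drift satisfies
\begin{equation}\label{Hg}
|b(x)-b(y)|\le\kappa_0(|x-y|^\gamma+|x-y|),\qquad \langle x,b(x)\rangle\le-\kappa_1|x|^2+\kappa_2,
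\end{equation}
and the \emph{balance condition} $\alpha+\gamma>1$ holds.

The balance condition matters in the supercritical range $\alpha<1$, and for small $\alpha$ it forces $b$ to be nearly Lipschitz. It goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}, who showed that uniqueness can fail when $\alpha+\gamma<1$. Their solutions branch at a single repelling point, so the example does not decide what happens to invariant measures. Two questions remain:
\begin{itemize}
\item Does $\mu_\eta$ converge when the balance condition fails?
\item If not, is there a distinguished equilibrium, and a scheme that finds it?
\end{itemize}
We answer the first question negatively in every dimension, and the second positively on the line.

\subsection{Main results}
Throughout, $\alpha\in(0,1)$ and $a:=1-\alpha$. As in \cite{CXZZ}, $\cW_{\bf d}$ is the Wasserstein distance for ${\bf d}(x,y)=|x-y|^\gamma\wedge1$. For every $\gamma\in(0,1]$ it metrizes weak convergence.

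\begin{theorem}\label{T1}
Let $d\ge1$ and $0<\gamma<1-\alpha$. There are a drift $b$ satisfying \eqref{Hg} and a constant $\sigma=c\,\mathbb I$, $c>0$, such that
$$\limsup_{\eta\to0}\cW_{\bf d}(\mu_\eta,\mu)>0\quad\text{for every probability measure }\mu.$$
\end{theorem}

From now on $d=1$, and the L\'evy measure of $L$ is normalized to be $\alpha|z|^{-1-\alpha}\dif z$. For a finite measure $\rho$, put
$$K\rho(x):=\int_\R\frac{\operatorname{sgn}(s-x)}{|s-x|^{\alpha}}\,\rho(\dif s).$$
The generator of $L$ is then $Af=K(f')$, and $\int Af\,\dif\rho=-\int f'K\rho\,\dif x$. We use the following assumption.
\begin{enumerate}
\item[$(\mathbf H)$] The function $b$ is uniformly continuous, $\sigma$ is continuous, $\kappa_0^{-1}\le|\sigma|\le\kappa_0$, and $xb(x)\le-\kappa_1x^2+\kappa_2$, for some $\kappa_0,\kappa_1,\kappa_2>0$.
\end{enumerate}
A probability measure $\mu$ is a \emph{stationary law} if $\int(bf'+|\sigma|^\alpha Af)\dif\mu=0$ whenever $f'\in C_c^\infty(\R)$. Equivalently, $\rho=|\sigma|^\alpha\mu$ solves the stationary Fokker--Planck equation
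\begin{equation}\label{FP}
K\rho\,\dif x=b\,|\sigma|^{-\alpha}\rho .
\end{equation}
Every limit point of $\mu_\eta$ is a stationary law (Lemma \ref{LA}). Hence Theorem \ref{T1} shows that there can be several.

\begin{definition}\label{adm}
Let $h\in(0,1]$ and $I_j=[(j-\frac12)h,(j+\frac12)h]$, $j\in\Z$. A \emph{median approximation} $b_h$ of $b$ is the piecewise linear interpolant of values $b_h(jh)=m_j\in b(I_j)$ such that
\begin{equation}\label{quart}
|\{x\in I_j:b(x)\le m_j\}|\ge h/4,\qquad|\{x\in I_j:b(x)\ge m_j\}|\ge h/4
\end{equation}
whenever $I_j$ meets $\{|b|<1\}$.
\end{definition}

Thus $m_j$ may be a median of $b$ on $I_j$, or any value between the quartiles. Let $\mu_\eta[b_h]$ be the invariant measure of \eqref{EM} with $b_h$ in place of $b$. Our principal result needs no H\"older condition on either coefficient.

\begin{theorem}\label{T2}
Under $(\mathbf H)$ there is a stationary law $\mu_*$ such that
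$$\lim_{h\to0}\ \sup_{b_h}\ \sup_{0<\eta\le h}\cW_{\bf d}(\mu_\eta[b_h],\mu_*)=0,$$
where $b_h$ ranges over all median approximations of mesh $h$. Moreover:
\begin{enumerate}[(i)]
\item $\mu_*$ is the only stationary law $\mu$ for which $|\sigma|^\alpha\mu$ is fast in the sense of Definition \ref{fast}, a condition that involves no approximation;
\item every absolutely continuous stationary law equals $\mu_*$.
\end{enumerate}
\end{theorem}

For additive noise, the selection extends to trajectories and does not require dissipativity.

\begin{theorem}\label{T3}
Let $b$ be any continuous function of at most linear growth. There is a countable set $\mathcal E\subset\R$ such that for each $x\notin\mathcal E$ the equation
$$X_t=x+\int_0^tb(X_s)\dif s+L_t$$
has a strong solution $X(x)$ with the following property. For every sequence of median approximations $b_n$ with mesh tending to zero, the solutions $X^n(x)$ with drift $b_n$ satisfy
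$$\sup_{t\le T}|X^n_t(x)-X_t(x)|\to0\quad\text{in probability, for every }T>0.$$
\end{theorem}

\begin{remark}
The scheme of Theorem \ref{T2} needs only point values of $b$. Fix an odd $k\ge16\log(1/h)$ and independent variables $U_1,\dots,U_k$, uniform on $[-\frac12,\frac12]$. Let $m_j$ be the median of the numbers $b((j+U_i)h)$. By Hoeffding's inequality, \eqref{quart} fails in a given cell with probability at most $2\mathrm e^{-k/8}$. Only $O(1/h)$ cells matter, so this gives a median approximation with probability $1-O(h)$. With $h=\eta$, one step costs $O(\log(1/\eta))$ evaluations of $b$.
\end{remark}

\begin{remark}
On the line one can also break ties by a one-sided bias, replacing $b$ by $b+\eps$ or $b-\eps$. Each of these rules can miss the absolutely continuous stationary law and charge a Lebesgue null set instead (Remark \ref{RB}). In particular, \eqref{quart} cannot be replaced by uniform convergence of $b_h$ to $b$.
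\end{remark}

\begin{remark}
Theorems \ref{T2} and \ref{T3} are one-dimensional and give no rate. Theorem \ref{T1} does not address the endpoint $\gamma=1-\alpha$.
\end{remark}

\subsection{Related work and the novelty}
Under the balance condition, weak well-posedness is known from \cite{Ku,CZZ}, heat kernel bounds from \cite{MZ}, and ergodicity from \cite{ZZ}. Rates for invariant measures of EM schemes appear in \cite{CDSX,CJXX} for $\alpha>1$ and in \cite{CXZZ} for $\alpha>\frac12$. Finite-time supercritical rates appear in \cite{HRW}. Theorem \ref{T1} shows that the threshold $1-\alpha$ in \cite{CXZZ} cannot be lowered, even if one asks only for convergence. For recent sharpness results on pathwise uniqueness with other noises, see \cite{HR}.

Selection has mostly been studied in the zero-noise limit, for drifts with isolated singular points \cite{BB,FH,PP}. In higher dimensions neither smoothing nor small noise selects in general \cite{CCS,GGS}. Here the noise is fixed and the zero set of $b$ is arbitrary. Apart from the classical extremal solutions, we know of no earlier convergent selection for general continuous drifts when $\alpha<1$.

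The following picture motivates the proofs. Solutions of a scalar ODE $\dot x=b(x)$ can differ by the time they spend on a null subset of $\{b=0\}$; see \cite{Bi}. Weak noise need not remove this freedom. In \eqref{FP} with $\sigma=1$, the function $K\rho$ is the current carried by the drift, so $\rho/K\rho$ measures crossing time. It equals $\dif x/b$ plus a possible singular delay. The EM scheme can create such a delay by landing repeatedly on short intervals where $b$ is small. A median cannot do this, because it is small only if $b$ is small on a quarter of the cell.

The Stein method of \cite{CXZZ} relies on gradient estimates that are unavailable here. Instead we extend $K\rho$ to a complex field on the upper half-plane, which is a weighted gradient of a Caffarelli--Silvestre extension \cite{CS}. Its argument $\phi$ solves a scalar elliptic equation that does not contain $b$, and $y^{-a}\phi$ records the crossing time. Passing to the argument is classical for planar oblique derivative problems. We combine it with Kato's inequality \cite{Ka} and with test functions in the spirit of Baras and Pierre \cite{BP}. The division of boundary points into those with finite and infinite absorption is modelled on the fine trace of Dynkin and Kuznetsov \cite{DK}. Our weights are relatives of the Wolff potentials in \cite{MPV}.

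\subsection{Organization and notations}
Section \ref{S2} proves a uniqueness theorem for \eqref{FP}. Section \ref{S3} derives Theorems \ref{T2} and \ref{T3} from it. Appendix \ref{SA} collects standard facts on invariant measures, and Appendix \ref{SB} proves Theorem \ref{T1}.

\medskip
\noindent{\bf Notations.} The positive constants $c,C$ may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. We write $B_r(x)=[x-r,x+r]$, and $\rho_{\rm ac}$ for the density of the absolutely continuous part of $\rho$. Points of the upper half-plane $\mH$ are written $z=x+\mathrm iy=(x,y)$. We put
$$\dif\mathfrak m=y^{\alpha-2}\dif x\dif y,\qquad \Pi_t=\R\times(t,2t),\qquad\cD=\Delta+\frac{1+\alpha}y\partial_y,$$
and $[\xi]=y|\nabla\xi|+y^2|\nabla^2\xi|$. We fix a smooth nondecreasing function $\iota$ with $\iota=0$ on $[0,1]$ and $\iota=1$ on $[2,\infty)$. A positive function $u$ is \emph{tame} if $y|\nabla u|\le Cu$. Such a function changes by a bounded factor between points at bounded hyperbolic distance.

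\section{Uniqueness for nonlocal Fokker--Planck equations}\label{S2}

We assume $(\mathbf H)$ and denote by $\sS$ the convex cone of nonzero finite nonnegative measures solving \eqref{FP}. For $\rho\in\sS$, the singular part of $\rho$ is carried by the compact set $\{b=0\}$, and $K\rho=b|\sigma|^{-\alpha}\rho_{\rm ac}$ a.e.

\subsection{The angle of a measure}
Let $\rho$ be any nonzero finite nonnegative measure on $\R$. For $z\in\mH$ define
$$G(z)=J(z)+\mathrm iD(z):=\int_\R\frac{s-x+\mathrm iy}{|z-s|^{1+\alpha}}\rho(\dif s),\qquad E:=\frac Dy,\qquad\phi:=\arg G\in(0,\pi).$$
We call $\phi$ the \emph{angle} of $\rho$. Clearly $E$ decreases in $y$, and
\begin{equation}\label{grad}
|G|\le\rho(\R)y^{-\alpha},\qquad|\nabla G|\le CE,\qquad y|\nabla\phi|\le C\sin\phi .
\end{equation}
Hence $D$, $|G|$, $\sin\phi$, $\phi$ and $\pi-\phi$ are tame.

Let $P(x)=(1+x^2)^{-(1+\alpha)/2}$, $P_y=y^{-1}P(\cdot/y)$ and $c_\alpha=\int P$. Then $y^{-a}D(\cdot,y)=P_y*\rho$. By Lebesgue differentiation and dominated convergence, for a.e.\ $x$,
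\begin{equation}\label{bv}
y^{-a}D(x,y)\to c_\alpha\rho_{\rm ac}(x),\qquad G(x,y)\to K\rho(x)\qquad(y\to0).
\end{equation}
We shall often use the elementary inequality
\begin{equation}\label{arg}
|\arg\zeta-\arg\zeta_0|\le\pi|\zeta-\zeta_0|/|\zeta_0|,\qquad\zeta,\zeta_0\in\overline\mH\setminus\{0\}.
\end{equation}

\begin{lemma}\label{L1}
Let $z_0=(x_0,r)$, $H_r(x):=\int_0^rE(x,t)\dif t$ and $1\le p<1/\alpha$. Then
\begin{equation}\label{osc}
\frac1r\int_{B_{4r}(x_0)}H_r^p\,\dif x\le C_pD(z_0)^p,\qquad\frac1r\int_{B_{4r}(x_0)}|K\rho-G(z_0)|\,\dif x\le CD(z_0).
\end{equation}
If $f$ is one of $\sin\phi$, $\phi$, $\pi-\phi$, then
\begin{equation}\label{box}
\iint_{B_r(x_0)\times(0,r)}f^2y^{\alpha-1}\dif x\dif y\le Cr^{1+\alpha}f(z_0)^2,\qquad f(x_0,t)\le C\frac trf(z_0)\quad(t\ge r).
\end{equation}
\end{lemma}

\begin{proof}
We first prove the bound on $H_r$ together with
\begin{equation}\label{G2}
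\iint_{B_r(x_0)\times(0,r)}|G-G(z_0)|^2y^{\alpha-1}\dif x\dif y\le Cr^{1+\alpha}D(z_0)^2.
\end{equation}
By Minkowski's inequality and scaling, we may take $\rho=\delta_s$ and $z_0=\mathrm i$. If $|s|\ge5$, then $E\le CD(\mathrm i)$ on $[-4,4]\times(0,1]$, and both bounds follow from \eqref{grad}. If $|s|\le5$, then $D(\mathrm i)\ge c$, $H_1(x)\le C|x-s|^{-\alpha}$ and $|G|=|z-s|^{-\alpha}$. Both integrals are then bounded, because $p\alpha<1$ and $2\alpha<1+\alpha$.

The second bound in \eqref{osc} follows from $|K\rho(x)-G(z_0)|\le CH_r(x)+CD(z_0)$. The first bound in \eqref{box} follows from \eqref{arg}, \eqref{G2} and $D/|G|=\sin\phi\le f$. Finally, $|G(x_0,t)-G(z_0)|\le CtE(z_0)$ for $t\ge r$, so \eqref{arg} gives the last bound.
\end{proof}

\begin{lemma}\label{L2}
For every $\delta\ge0$, the function $\varphi=\arg(G+\delta)$ solves
\begin{equation}\label{angle}
\Delta\varphi=a\,\partial_x\Big(\frac{\sin^2\varphi}y\Big)+a\,\partial_y\Big(\frac{\sin\varphi\cos\varphi}y\Big)\quad\text{in }\mH.
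\end{equation}
Two measures with the same angle are proportional.
\end{lemma}

\begin{proof}
Differentiating the kernel gives $J_x-D_y=-aD/y$ and $J_y+D_x=0$. In other words, $(\partial_x+\mathrm i\partial_y)G=-aD/y$. Writing $G+\delta=\mathrm e^{\ell+\mathrm i\varphi}$, we obtain
$$\ell_x=\varphi_y-\frac ay\sin\varphi\cos\varphi,\qquad\ell_y=-\varphi_x+\frac ay\sin^2\varphi .$$
The identity $\ell_{xy}=\ell_{yx}$ is \eqref{angle}. For $\delta=0$, these formulas show that $\phi$ determines $G$ up to a positive factor. Since $y^{-a}D=P_y*\rho$, it determines $\rho$ up to the same factor.
\end{proof}

\subsection{A Kato inequality and adapted weights}
Let $\varphi_1,\varphi_2$ be smooth $[0,\pi]$-valued solutions of \eqref{angle}. The constant $0$ is allowed. Put
$$w=(\varphi_2-\varphi_1)^+,\quad\Lambda=\int_{\varphi_1}^{\varphi_1+w}\sin^2t\,\dif t,\quad\Xi=\int_{\varphi_1}^{\varphi_1+w}\sin2t\,\dif t,\quad\mathbf B=a(\Xi,-2\Lambda).$$
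The Cauchy--Schwarz inequality and the concavity of the sine on $[0,\pi]$ give
\begin{equation}\label{Lam}
|\mathbf B|\le4\sqrt{w\Lambda}\le4w,\qquad\Lambda\ge\tfrac13w\sin^2\varphi_1 .
\end{equation}
If $\varphi_1=0$, then $cw^3\le\Lambda\le w^3/3$. Define
$$\cQ v:=w\,y^2\cD v+\mathbf B\cdot y\nabla v-2a\alpha\Lambda v .$$
By the product rule,
\begin{equation}\label{prod}
|\cQ(v\xi)-\xi\cQ v|\le Cw\,(|v|+y|\nabla v|)\,[\xi].
\end{equation}

\begin{lemma}\label{Kato}
For $0\le v\in C_c^2(\mH)$ we have $\iint\cQ v\dm\ge0$, with equality if $\varphi_2\ge\varphi_1$.
\end{lemma}

\begin{proof}
The difference $u=\varphi_2-\varphi_1$ solves $\Delta u=\operatorname{div}(u\mathbf V)$ with a smooth field $\mathbf V$. For smooth convex $\Phi$,
$$\Delta\Phi(u)\ge\operatorname{div}(\Phi(u)\mathbf V)+(u\Phi'(u)-\Phi(u))\operatorname{div}\mathbf V.$$
Let $\Phi(t)$ approximate $t^+$. We get, in the sense of distributions,
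$$\Delta w\ge a\,\partial_x(\Xi/y)+a\,\partial_y((w-2\Lambda)/y),$$
and equality holds if $u\ge0$. Now test with $y^\alpha v$ and use $(\Delta+\frac ay\partial_y)(y^\alpha v)=y^\alpha\cD v$.
\end{proof}

The term $2a\alpha\Lambda$ acts as an absorption. The next lemma constructs weights that measure it.

\begin{lemma}\label{LS}
Let $f$ be one of $\sin\phi$, $\phi$, $\pi-\phi$, and let $\bar y\ge3$. There is a smooth function $S\ge0$ on $\{0<y<\bar y\}$ such that, with constants depending only on $\alpha$,
\begin{enumerate}[(i)]
\item $y^2\cD S=-f^2$ and $y|\nabla S|\le Cf$;
\item $S(x,y)\ge S(x,t)-C$ for $y\le t<\bar y$;
\item $c\Sigma-C\le S\le C\Sigma+C$, where $\Sigma(x,y)=\int_y^{\bar y}f(x,t)^2\,\dif t/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fundamental solution of $-\cD$ with respect to the measure $y'^{1+\alpha}\dif x'\dif y'$ is given by Weinstein's formula \cite{We}:
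$$\cG(z,z')=c\int_0^\pi\big(|z-z'|^2+2yy'(1-\cos\omega)\big)^{-\frac{1+\alpha}2}\sin^\alpha\omega\,\dif\omega .$$
For $|z-z'|\ge y/2$ it gives $\cG\asymp|z-z'|^{-1-\alpha}$ and $|\nabla_z\cG|\le C|z-z'|^{-2-\alpha}$. For $|z-z'|\le y/2$ it gives $\cG+y|\nabla_z\cG|\le Cy^{-\alpha}|z-z'|^{-1}$. Set
$$S(z)=\iint_{y'<\bar y}\cG(z,z')f(z')^2y'^{\alpha-1}\dif x'\dif y'.$$
Since $f\le\pi$, the region $|x'-x|>\bar y$ contributes at most $C$. Thus $S$ is finite, solves $y^2\cD S=-f^2$, and is smooth for $y<\bar y$.

Split the integral into the disc $|z'-z|\le y/2$ and dyadic shells around it. By \eqref{box} and tameness, the shell of radius $R=2^ky$ contributes at most $Cf(x,R)^2$ to $S$ and at most $Cf(x,R)^2/R$ to $|\nabla S|$. The disc obeys the same bounds with $R=y$. Conversely, for $2y\le R\le\bar y/2$, the disjoint discs of radius $R/4$ about $(x,R)$ each contribute at least $cf(x,R)^2$ to $S$. This proves (iii). The second bound in \eqref{box} gives
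$$y|\nabla S(z)|\le C\sum_{k\ge0}2^{-k}\min\{1,2^kf(z)\}^2\le Cf(z),$$
which completes (i).

For (ii), write $S=S_1+S_2$, where $S_1$ comes from the region $|z'-x|\le4t$. Then $S_1\ge0$, $S_1(x,t)\le C$, and $|\nabla S_2|\le C/t$ on $\{x\}\times(0,t]$.
\end{proof}

For $k>0$, the weight $\chi=\mathrm e^{-kS}\le1$ is tame. With $\mathbf p:=y\nabla\chi/\chi$, it satisfies
\begin{equation}\label{chi}
y^2\cD\chi=(kf^2+|\mathbf p|^2)\chi,\qquad|\mathbf p|\le Ckf,\qquad\chi(x,y)\le \mathrm e^{Ck}\chi(x,t)\quad(y\le t).
\end{equation}
Taking $k=5$ and $\bar y=3$, we obtain the \emph{weights of $\rho$}: $\chi_+$ for $f=\phi$, and $\chi_-$ for $f=\pi-\phi$. Informally, $\chi_+$ stays positive at the boundary points that the drift crosses from left to right. The reflection $x\mapsto-x$, $b\mapsto-b(-\,\cdot)$ exchanges $\phi$ with $\pi-\phi$, and $\chi_+$ with $\chi_-$.

\subsection{Finite crossing times}

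\begin{lemma}\label{L3}
For every bounded interval $I$,
$$\iint_{I\times(0,2)}\phi^3\chi_+\dm<\infty,\qquad\sup_{0<y\le1}y^{-a}\int_I(\phi\chi_+)(x,y)\,\dif x<\infty .$$
\end{lemma}

\begin{proof}
We use the pair $(\varphi_1,\varphi_2)=(0,\phi)$. For $t\le1/4$ and $m\ge3$, let
$$\theta(y)=(1-(t/y)^{\alpha/2})_+^m,\qquad v=\chi_+\theta,\qquad\mathbf q=y\nabla\theta/\theta.$$
For $y>t$ a direct computation gives $y^2\cD\theta/\theta=\frac\alpha2|\mathbf q|+(1-\frac1m)|\mathbf q|^2$. Also $|\mathbf q|^2\le2|\mathbf p+\mathbf q|^2+C\phi^2$. Hence, for a large $m=m(\alpha)$,
$$\frac{y^2\cD v}v=5\phi^2+|\mathbf p+\mathbf q|^2-\frac{|\mathbf q|^2}m+\frac\alpha2|\mathbf q|\ge4\phi^2+\frac12|\mathbf p+\mathbf q|^2+\frac\alpha2|\mathbf q| .$$
By \eqref{Lam}, $|\mathbf B||\mathbf p+\mathbf q|\le\frac12\phi|\mathbf p+\mathbf q|^2+8\Lambda$. Since $(8+2a\alpha)\Lambda\le3\phi^3$, we conclude that
$$\cQ v\ge\phi^3\chi_+\theta+\tfrac\alpha2\phi\chi_+\,y\theta'.$$

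Let $\xi=\psi(x)(1-\iota(y))$, where $0\le\psi\in C_c^\infty(\R)$ equals $1$ on $I$. Then $\iint[\xi]\dm<\infty$ and $v+y|\nabla v|\le C$. The equality case of Lemma \ref{Kato} and \eqref{prod} give $\iint\xi\,\cQ v\dm\le C_I$, uniformly in $t$. Letting $t\to0$ proves the first claim. The second follows from tameness, since $y\theta'\ge c$ on $\Pi_{2t}$.
\end{proof}

\begin{lemma}\label{L4}
Let $\rho\in\sS$. There is $0\le F\in L^1_{\rm loc}(\R)$ such that for every bounded open set $O$,
$$\limsup_{h\to0}\int_O\frac{\chi_+(x,h)}{\max\{b(x),h^a\}}\,\dif x\le\int_OF\,\dif x .$$
\end{lemma}

\begin{proof}
By Lemma \ref{L3} and Fatou's lemma, $F_0(x):=\liminf_{y\to0}y^{-a}(\phi\chi_+)(x,y)$ is locally integrable. Call $x$ \emph{$h$-regular} if $\phi(x,h)\le\frac12$ and $H_h(x)\le c_0|G(x,h)|$. We choose $c_0$ so small that for such $x$ and all $y\le h$,
$$|G(x,y)-G(x,h)|\le\tfrac1{10}|G(x,h)|.$$
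Then $\phi(x,y)\le1$ and $\phi(x,y)\asymp D(x,y)/|G(x,h)|$. It follows that $\int_0^h\phi(x,y)\dif y/y\le C$. By \eqref{chi}, $\chi_+(x,y)\asymp\chi_+(x,h)$ for $y\le h$.

By \eqref{bv}, at a.e.\ $h$-regular point we have $K\rho(x)>0$. Hence $b(x)>0$ and $y^{-a}\phi(x,y)\to c_\alpha|\sigma(x)|^\alpha/b(x)$. At these points the integrand is therefore at most $F:=CF_0$.

Fix $1<p<\min\{3,1/\alpha\}$. The proportion of points of $B_h(x_0)$ that are not $h$-regular is at most $C\phi(x_0,h)^p$. Indeed, when $\phi(x_0,h)$ is small this follows from tameness, \eqref{osc} and Chebyshev's inequality, and otherwise it is trivial. Let $I$ be an interval containing a neighbourhood of $\overline O$. For every $\eps>0$, the irregular points contribute at most
$$Ch^{-a}\int_I(\phi^p\chi_+)(x,h)\dif x\le\eps h^{-a}\int_I(\phi\chi_+)(x,h)\dif x+C_\eps\iint_{I\times(h,2h)}\phi^3\chi_+\dm .$$
By Lemma \ref{L3}, this tends to zero as $h\to0$ and then $\eps\to0$.
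\end{proof}

\subsection{The uniqueness theorem}
We write $N_\eps$ for the open $\eps$-neighbourhood of $N\subset\R$.

\begin{definition}\label{fast}
A solution $\rho'\in\sS$ with angle $\phi'$ is \emph{fast} if, for the weights $\chi_\pm$ of every $\rho\in\sS$ and for every compact Lebesgue null set $N\subset\{b=0\}$,
$$\lim_{\eps\to0}\limsup_{y\to0}\ y^{-a}\int_{N_\eps}\big((\chi_++\chi_-)\sin\phi'\big)(x,y)\,\dif x=0 .$$
\end{definition}

Informally, a fast solution loses no time on any null set that some solution is able to cross.

\begin{theorem}\label{U}
Let $\rho',\rho''\in\sS$, and suppose that each of them is fast or absolutely continuous. Then they are proportional.
\end{theorem}

\begin{proof}
Normalize both to have mass one. Put $\rho_1=2\rho'+\rho''$ and $\rho_2=\rho'+2\rho''$. Fields and angles carry the same labels as their measures. Fix $\delta>0$ and consider the pair
$$\varphi_1=\phi_1,\qquad\varphi_2=\arg(G_2+\delta)\le\phi_2 .$$
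We shall show that $w=(\varphi_2-\varphi_1)^+$ vanishes. Letting $\delta\to0$ then gives $\phi_2\le\phi_1$, and by symmetry $\phi_2=\phi_1$. Lemma \ref{L2} yields $\rho_1=\rho_2$, that is, $\rho'=\rho''$.

\smallskip\noindent\emph{Step 1: pointwise bounds.} By \eqref{FP}, for a.e.\ $x$ we have $K\rho_2(x)=\lambda(x)K\rho_1(x)$ with $\lambda(x)\in[\frac12,2]$. Also $|K\rho'|,|K\rho''|\le|K\rho_1|$ a.e. Given $z$, by \eqref{osc} we can choose such a point at which all four transforms are within $CD_1(z)$ of the corresponding fields at $z$. Thus $|G_2(z)-\lambda G_1(z)|\le CD_1(z)$ for some $\lambda\in[\frac12,2]$, and
$$|G'|+|G''|\le C|G_1|,\qquad w\le|\phi_2-\phi_1|\le CD_1/|G_1| .$$
Comparing cotangents, we see that $w>0$ exactly when
\begin{equation}\label{cot}
J_2+\delta<J_1D_2/D_1 .
\end{equation}
This forces $|G_1|\ge c\delta$. By \eqref{grad}, there is $\bar y\ge3$ such that $w=0$ for $y\ge\bar y/3$. Since $D_1=2D'+D''$, we also get
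\begin{equation}\label{wb}
w\le C_\delta\1_{\{w>0\}}\big(\min\{\sin\phi',D'\}+\min\{\sin\phi'',D''\}\big).
\end{equation}

Next, $J_1D_2/D_1-J_2\to0$ as $y\to0$ for a.e.\ $x$. If $K\rho_1(x)=0$, both terms tend to zero. Otherwise the densities are positive at $x$, and both terms tend to $K\rho_2(x)$ by \eqref{bv} and \eqref{FP}. So \eqref{cot} gives
\begin{equation}\label{ae}
\1_{\{w(x,y)>0\}}\to0\quad\text{as }y\to0,\text{ for a.e. }x .
\end{equation}

\smallskip\noindent\emph{Step 2: a weighted contraction.} Let $S_0$ be given by Lemma \ref{LS} for $f=\sin\phi_1$ and the above $\bar y$, and put $\chi_0=\mathrm e^{-kS_0}$. By \eqref{Lam} and \eqref{chi}, for a small $k=k(\alpha)>0$,
$$\cQ\chi_0\le(Ck-2a\alpha)\Lambda\chi_0\le-a\alpha\Lambda\chi_0 .$$
Apply Lemma \ref{Kato} and \eqref{prod} with $\xi=\iota(y/t)(1-\iota(3y/\bar y))(1-\iota(|x|/R))$. By \eqref{wb}, $w$ is integrable on $\{y>t\}$, so we may let $R\to\infty$. For small $t$ this gives
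\begin{equation}\label{contr}
\iint_{y>2t}\Lambda\chi_0\dm\le C\iint_{\Pi_t}w\chi_0\dm .
\end{equation}

\smallskip\noindent\emph{Step 3: the boundary term vanishes.} We claim that
\begin{equation}\label{claim}
y^{-a}\int_\R\big(\1_{\{w>0\}}\chi_0\min\{\sin\phi',D'\}\big)(x,y)\,\dif x\to0\qquad(y\to0).
\end{equation}
The minimum is subadditive in $D'$, so we may split $\rho'$ in $y^{-a}D'=P_y*\rho'$ and treat the parts separately.

The absolutely continuous part contributes $o(1)$ by \eqref{ae}, because $P_y*\rho'_{\rm ac}$ converges in $L^1$. It remains to treat the singular part, in the case where $\rho'$ is fast. Let
$$\Omega=\Big\{s\in\R:\int_0^1\sin^2\phi_1(s,t)\,\frac{\dif t}t=\infty\Big\}.$$
The part of $\rho'$ on $\Omega$ contributes at most
$$\int_\Omega\int_\R P(u)\chi_0(s+yu,y)\,\dif u\,\rho'(\dif s).$$
This tends to zero by Lemma \ref{LS}(iii), tameness and dominated convergence.

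If $s\notin\Omega$, tameness gives $\sin\phi_1(s,t)\to0$. So $\phi_1(s,t)$ tends to $0$ or to $\pi$, and one of the integrals of $\phi_1^2$ and $(\pi-\phi_1)^2$ against $\dif t/t$ over $(0,1)$ is finite. Fix $\eps_1>0$. Up to a remainder of mass $\eps_1$, the singular part of $\rho'$ off $\Omega$ is carried by a compact null set $N\subset\{b=0\}$ on which the smaller of these two integrals is bounded. The remainder contributes at most $c_\alpha\eps_1$.

Choose $R$ with $\int_{|u|>R}P\le\eps_1$. For the part on $N$, the points $x$ with $\operatorname{dist}(x,N)>Ry$ contribute at most $\eps_1$. At the other points, Lemma \ref{LS}(iii) and tameness show that the weights of $\rho_1$ satisfy $(\chi_++\chi_-)(x,y)\ge c(N,R)>0$. For every $\eps>0$ and all small $y$, these points contribute at most
$$c(N,R)^{-1}y^{-a}\int_{N_\eps}\big((\chi_++\chi_-)\sin\phi'\big)(x,y)\,\dif x .$$
Since $\rho'$ is fast and $\eps_1$ is arbitrary, \eqref{claim} follows.

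The same argument applies to $\rho''$. By \eqref{wb}, the right side of \eqref{contr} tends to zero as $t\to0$. Hence $\Lambda=0$, and so $w=0$.
\end{proof}

\section{Proof of main results}\label{S3}

Assume $(\mathbf H)$. Let $b_n,b_n'$ be median approximations with meshes $h_n,h_n'\to0$. They converge uniformly to $b$. We treat two cases together.

\smallskip
({\it Case 1.}) $b_n'=b_n=:\beta_n$, $h_n'=h_n$, and $r_n:=\eta_n\in(0,h_n]$. Here $\mu_n=\mu_{\eta_n}[\beta_n]$, and $\rho_n$ is the associated measure \eqref{rho}.

({\it Case 2.}) $\sigma=1$, $\beta_n=b_n\vee b_n'$ or $\beta_n=b_n\wedge b_n'$, and $r_n:=h_n\wedge h_n'$. Here $\mu_n=\rho_n$ is an invariant measure of the SDE with the Lipschitz drift $\beta_n$.

\smallskip
By Lemma \ref{LA}, $(\mu_n)$ is tight. If $\mu_n\to\mu$ along a subsequence, then $\rho_n\to|\sigma|^\alpha\mu\in\sS$ along it. Let $G_n$ and $\phi_n$ be the field and the angle of $\rho_n$.

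\begin{lemma}\label{loc}
There is $C=C(\alpha,\kappa_0)$ such that the following holds for large $n$. If $R\ge r_n$ and $0<m\le\beta_n\le1$ on $B_{4R}(x)$, then for every $M\ge1$,
$$\phi_n(x,R/M)\le\frac{CM^\alpha R^a}m+\frac CM\,\phi_n(x,R).$$
\end{lemma}

\begin{proof}
All intervals are centred at $x$. We first show that
\begin{equation}\label{flux}
K\rho_n\ge0\text{ a.e. on }B_{4R},\qquad\rho_n(B_{2R})\le\frac Cm\int_{B_{4R}}K\rho_n(s)\,\dif s .
\end{equation}
In Case 2 this follows from $K\rho_n\dif x=\beta_n\rho_n$.

In Case 1, write $\eta=\eta_n$ and $T(s)=s+\eta\beta_n(s)$. Since $b$ is uniformly continuous and $\eta\le h_n$, the map $T$ is increasing for large $n$. Let $Y_0\sim\mu_n$. By \eqref{id}, for a.e.\ $s$,
$$\eta K\rho_n(s)=\mP(Y_0<s\le T(Y_0))-\mP(T(Y_0)<s\le Y_0).$$
The second event is empty when $\beta_n(s)>0$. Thus $K\rho_n\ge0$ on $B_{4R}$. As $\eta\le R$, integration gives $\int_{B_{4R}}K\rho_n\ge m\,\mu_n(B_{3R})$. Since $\eta^{1/\alpha}=o(\eta)$, we have $\mP(\kappa_0|L_\eta-L_t|\le R)\ge\frac12$ for $t\le\eta$. So the process in \eqref{rho} satisfies $\mP(Z_t\in B_{2R})\le2\mu_n(B_{3R})$. This proves \eqref{flux}.

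By \eqref{flux} and \eqref{osc},
$$v:=\frac{\rho_n(B_{2R})}{R^{\alpha}|G_n(x,R)|}\le\frac{CR^a}m .$$
We may assume that $v$ is small, since otherwise the lemma is trivial. Rescale so that $x=0$, $R=1$ and $|G_n(\mathrm i)|=1$. The part of $\rho_n$ in $[-2,2]$ now has mass $v$. Let $\rho^{\rm o}$ be the rest, and put $e=\int|s|^{-1-\alpha}\rho^{\rm o}(\dif s)$ and $J_0=K\rho^{\rm o}(0)$. Then
\begin{equation}\label{out}
e\le C\sin\phi_n(\mathrm i),\qquad|G_n(\mathrm iy)-J_0|\le Cye+vy^{-\alpha}\quad(0<y\le1).
\end{equation}

On $[-1,1]$ the derivative of $K\rho^{\rm o}$ is at least $ce$. Averaging $K\rho_n\ge0$ over $[-1,-\frac12]$ therefore gives $ce\le J_0+Cv$. Taking $y=1$ in \eqref{out} gives $1\le|J_0|+Ce+v$. For small $v$, these two inequalities imply $J_0\ge c$. Now \eqref{arg} and \eqref{out} yield $\phi_n(\mathrm i/M)\le C(e/M+vM^\alpha)$, as required.
\end{proof}

\begin{proposition}\label{P}
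In both cases, every weak limit point $\rho'$ of $(\rho_n)$ is fast.
\end{proposition}

\begin{proof}
Pass to a subsequence with $\rho_n\to\rho'$, so that $\phi_n\to\phi'$ pointwise. Fix $\rho\in\sS$ with angle $\phi$, and a compact null set $N\subset\{b=0\}$. By reflection, it suffices to treat the weight $\chi=\chi_+$ of $\rho$.

Take $\eps$ so small that $|b|\le\frac12$ on $N_{4\eps}$. Choose $\psi\in C_c^\infty(N_{2\eps})$ with $0\le\psi\le1$ and $\psi=1$ on $N_\eps$. Below, $n$ is large and $r=r_n$.

Let $j$ run over the nodes of the two grids that lie in $N_{3\eps}$. Node $j$ has position $x_j$, mesh $l_j\in\{h_n,h_n'\}$ and value $m_j$. Put
$$u_j=\frac1{\max\{m_j,l_j^a\}},\qquad\cA_n=\sum_jl_ju_j\chi(x_j,l_j).$$
By \eqref{quart}, $u_j\le1/\max\{b,l_j^a\}$ on at least a quarter of the cell of $x_j$. Tameness and Lemma \ref{L4} give
\begin{equation}\label{An}
\limsup_{n\to\infty}\cA_n\le C\int_{N_{4\eps}}F\,\dif x .
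\end{equation}
This is the only place where \eqref{quart} is used.

Call $j$ \emph{bad} if $m_j<l_j^a$. For a constant $M\ge2$ to be chosen, define
$$\omega(z)=\prod_{j\text{ bad}}\iota\Big(\frac{|z-x_j|}{12Ml_j}\Big),\qquad\cN_n(t)=\iint_{\Pi_t}\phi_n\chi\psi\omega\dm .$$
The function $\omega$ is nondecreasing in $y$. The discs $|z-x_j|\le24Ml_j$ have overlap at most $CM$, so
$$[\omega]\le C_M\sum_{j\text{ bad}}\frac y{l_j}\1_{\{|z-x_j|\le24Ml_j\}}\le C_M.$$
By \eqref{chi} and tameness, $\chi\le C_M\chi(x_j,l_j)$ on the disc of any node $j$. For bad nodes $l_j^\alpha=l_ju_j$, and hence
\begin{equation}\label{om}
\iint\chi[\omega]\dm\le C_M\cA_n .
\end{equation}

\smallskip\noindent\emph{Step 1: from height $r$ to height $t$.} Let $2r\le t\le\frac12$, and put
$$\theta_t=(1+y^2/t^2)^{-\alpha/4},\qquad\tau=\frac{y^2}{t^2+y^2}.$$
Then $y\theta_t'=-\frac\alpha2\tau\theta_t$ and $y^2\cD\theta_t\le-\frac{\alpha^2}4\tau\theta_t$. We use the pair $(0,\phi_n)$, so that $w=\phi_n$. By \eqref{Lam}, \eqref{chi} and Young's inequality,
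\begin{align*}
\frac{\cQ(\chi\theta_t)}{\chi\theta_t}&\le-\frac{\alpha^2}4\tau w-(2-\tau)a\alpha\Lambda+C(w\phi^2+\tau w\phi+w^2\phi)\\
&\le-\frac{\alpha^2}8\tau w-cw^3+C(w\phi^2+w^2\phi)\le-\frac{\alpha^2}8\tau w+C\phi^3 .
\end{align*}
Take $\xi=\psi\,\omega\,\iota(y/r)(1-\iota(y))$. On its support,
$$[\xi]\le C\psi\omega\1_{\Pi_r}+C[\omega]+C_{M,\psi}\,y .$$
Since $\tau\theta_t\ge c$ on $\Pi_t$, Lemma \ref{Kato}, \eqref{prod} and \eqref{om} give
\begin{equation}\label{up}
\cN_n(t)\le C_1\cN_n(r)+C_M\cA_n+e(t),
\end{equation}
where $C_1=C_1(\alpha)$ and
$$e(t):=C_{M,\psi}\iint_{N_{2\eps}\times(0,2)}\theta_t\,(\phi^3\chi+y)\dm .$$
The function $e$ does not depend on $n$. By Lemma \ref{L3} and dominated convergence, $e(t)\to0$ as $t\to0$.

\smallskip\noindent\emph{Step 2: the estimate at height $r$.} Let $(x,y)\in\Pi_r$ with $\psi\omega>0$, and put $R=My$. Every bad node satisfies $|x-x_j|>10Ml_j$. On $B_{4R}(x)$, the values of $b_n$ and $b_n'$ are convex combinations of the $m_j$ with $|x-x_j|\le9Ml_j$, and none of these nodes is bad. Thus $0<\beta_n\le1$ on $B_{4R}(x)$, and there
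$$1/\beta_n\le U(x):=\sum_ju_j\1_{\{|x-x_j|\le9Ml_j\}} .$$
Lemma \ref{loc} gives $\phi_n(x,y)\le C_My^aU(x)+CM^{-1}\phi_n(x,My)$.

Integrate this against $\chi\psi\omega\dm$ over $\Pi_r$. In the last term use $(\chi\omega)(x,y)\le C(\chi\omega)(x,My)$, and substitute $y'=My$, which produces a factor $M^a$. We obtain
\begin{equation}\label{down}
\cN_n(r)\le C_M\cA_n+C_2M^{-\alpha}\cN_n(Mr),\qquad C_2=C_2(\alpha,\kappa_0).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Fix $M$ with $C_1C_2M^{-\alpha}\le\frac12$. Combining \eqref{down} with \eqref{up} for $t=Mr$ gives $\cN_n(r)\le C\cA_n+Ce(Mr)$. Insert this in \eqref{up} and let $n\to\infty$ with $t$ fixed. Eventually $\omega=1$ on $\Pi_t$, so \eqref{An} yields
$$\iint_{\Pi_t}\phi'\chi\psi\dm\le C\int_{N_{4\eps}}F\,\dif x+e(t),$$
with $C$ independent of $\eps$. By tameness,
$$\limsup_{t\to0}t^{-a}\int_{N_\eps}(\phi'\chi)(x,t)\,\dif x\le C\int_{N_{4\eps}}F\,\dif x .$$
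The right side tends to zero with $\eps$, because $N$ is compact and null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take any sequence as in Case 1. It is tight. By Proposition \ref{P}, each limit point $\mu$ is a stationary law for which $|\sigma|^\alpha\mu$ is fast. By Theorem \ref{U}, there is only one such law $\mu_*$, and every absolutely continuous stationary law equals it. Since the sequence was arbitrary, the convergence is uniform over $b_h$ and $\eta\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The process $X^n-L$ solves an ODE with a locally Lipschitz right side of linear growth. So $X^n$ is well defined, and it is monotone in the drift and in the starting point.

First assume $(\mathbf H)$. The law $\mu_*$ has full support. Indeed, on an open interval of zero mass, $K\mu_*$ would be strictly increasing, while \eqref{FP} would make it zero.

Let $b_n,b_n'$ be any two sequences of median approximations with mesh tending to zero, and let $X^n,X'^n$ be the corresponding solutions. By Lemma \ref{LA}(iii), there is a stationary pair $\zeta^{n,-}_t\le\zeta_t^{n,+}$ with drifts $b_n\wedge b_n'$ and $b_n\vee b_n'$. It is driven by $L$, and its initial value is independent of $L$. By Proposition \ref{P} in Case 2 and Theorem \ref{U}, both marginal laws converge to $\mu_*$. With $\Phi=\arctan$, we get
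$$\delta_n:=\mE[\Phi(\zeta_t^{n,+})-\Phi(\zeta_t^{n,-})]\to0,$$
and $\delta_n$ does not depend on $t$.

Fix $x<x'$. The event $\Omega_n=\{x<\zeta_0^{n,-}\le\zeta_0^{n,+}<x'\}$ is independent of $L$, and $\liminf\mP(\Omega_n)\ge\mu_*((x,x'))>0$. On $\Omega_n$ we have $X^n_t(x)\le\zeta_t^{n,+}$ and $X'^n_t(x')\ge\zeta_t^{n,-}$. Write $\langle V\rangle=\int_0^\infty\mathrm e^{-t}\mE V_t\,\dif t$. Then
\begin{equation}\label{ord}
\big\langle(\Phi(X^n(x))-\Phi(X'^n(x')))^+\big\rangle\le\delta_n/\mP(\Omega_n)\to0 .
\end{equation}

Let $\overline u(x)$ and $\underline u(x)$ be the largest and smallest limit points of $\langle\Phi(X^n(x))\rangle$ over all such sequences. By \eqref{ord}, $\underline u(x)\le\overline u(x)\le\underline u(x')$ for $x<x'$. So $\overline u$ is nondecreasing, and $\underline u=\overline u$ outside the countable set $\mathcal E$ of its discontinuities. For $x\notin\mathcal E$ and $x'>x$, \eqref{ord} and monotonicity give
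$$\limsup_{n\to\infty}\big\langle(\Phi(X^n(x))-\Phi(X'^n(x)))^+\big\rangle\le\overline u(x')-\underline u(x).$$
The right side tends to zero as $x'\downarrow x$. By symmetry, $\langle|\Phi(X^n(x))-\Phi(X'^n(x))|\rangle\to0$.

By Gronwall's inequality, the paths $X^n(x)-L$ are bounded and Lipschitz on $[0,T]$, with a random constant that does not depend on the approximation. Hence $X^n(x)-X'^n(x)\to0$ locally uniformly in probability. As the two sequences are arbitrary, every sequence is Cauchy and all have the same limit $X(x)$. This limit is adapted to $L$, and it solves the SDE because $b_n\to b$ uniformly.

For general $b$ and $R\in\mathbb N$, choose $b^R$ satisfying $(\mathbf H)$ and equal to $b$ on $[-R-2,R+2]$. Every median approximation of $b$ agrees on $[-R,R]$ with one of $b^R$. By linear growth, $\mP(\sup_{t\le T}|X_t^n(x)|\ge R)\to0$ as $R\to\infty$, uniformly over the approximations. So the Cauchy property holds outside the union of the exceptional sets of the $b^R$, and we conclude as before.
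\end{proof}

\appendix
\section{Invariant measures of the EM scheme}\label{SA}

Let $\sigma$ be as in $(\mathbf H)$. We consider continuous drifts $\beta$ with $|\beta(x)|\le C(1+|x|)$ and $x\beta(x)\le-cx^2+C$, for fixed constants. Put $T(x)=x+\eta\beta(x)$.

Suppose that $Y_0$ is independent of $L$ and that its law $\mu$ is invariant for the scheme with drift $\beta$. Set
\begin{equation}\label{rho}
Z_t=T(Y_0)+\sigma(Y_0)L_t,\qquad\rho(\cdot)=\frac1\eta\int_0^\eta\mE\big[|\sigma(Y_0)|^\alpha;\,Z_t\in\cdot\,\big]\dif t .
\end{equation}
Since $Z_\eta\sim\mu$, Dynkin's formula gives
\begin{equation}\label{id}
\frac1\eta\int(f\circ T-f)\,\dif\mu=-\int Af\,\dif\rho .
\end{equation}
By mollification, this holds for every bounded $f$ that is H\"older continuous of order greater than $\alpha$. For such $f$, the function $Af$ is bounded and uniformly continuous.

\begin{lemma}\label{LA}
\begin{enumerate}[(i)]
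\item There is $\eta_0>0$ such that for $\eta\le\eta_0$ the scheme has a unique invariant measure $\mu_\eta[\beta]$. These measures form a tight family. For fixed $\eta$, $\mu_\eta[\beta]$ is weakly continuous under locally uniform convergence of $\beta$.
\item If $\eta_n\to0$, $\beta_n\to b$ locally uniformly and $\mu_{\eta_n}[\beta_n]\to\mu$, then the measures \eqref{rho} converge to $|\sigma|^\alpha\mu$, and $\mu$ is a stationary law for $b$.
\item Let $\sigma=1$. Invariant measures of the SDEs with Lipschitz drifts $\beta$ are stationary laws and form a tight family. Their limit points as $\beta\to b$ locally uniformly are stationary laws for $b$. If $\beta^-\le\beta^+$, the pair of solutions driven by the same noise has an invariant measure on $\{x^-\le x^+\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(x)=(1+x^2)^{\alpha/4}$, so that $|AV|\le C$. For small $\eta$ we have $1+T(x)^2\le(1-c\eta)(1+x^2)+C\eta$. Concavity and Dynkin's formula give
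$$\mE V(T(x)+\sigma(x)L_\eta)\le(1-c\eta)V(x)+C\eta .$$
The Krylov--Bogoliubov theorem yields an invariant measure with $\mu(V)\le C$. It is unique because the transition density is positive. Continuity in $\beta$ follows from tightness and uniqueness. This proves (i).

For (ii), observe that $Z_t-Y_0\to0$ in probability, uniformly in $t\le\eta_n$, and pass to the limit in \eqref{id}.

For (iii), use It\^o's formula and $\beta V'+AV\le-cV+C$. The last claim follows from the Krylov--Bogoliubov theorem for the Feller pair started at $(0,0)$, which stays ordered.
\end{proof}

\section{Divergence of EM schemes for Cantor-type drifts}\label{SB}

Let $\sigma=1$ and $0<\gamma<a$. For a small $\kappa>0$, to be fixed in terms of $\alpha$ and $\gamma$, put
$$s=\alpha(1+\kappa),\qquad\nu=1-s-\kappa=a-(1+\alpha)\kappa>\gamma .$$
Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set with ratio $\lambda=2^{-1/s}$. Let $\Theta$ be its Cantor function, which is $s$-H\"older, and let $\delta(x)=\operatorname{dist}(x,\mathcal C)$. For intervals $I$ of length at most $10$,
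\begin{equation}\label{cant}
|\{x\in I:\delta(x)\le t\}|\le C|I|^st^{1-s}\quad(t\le|I|),\qquad\int_I\delta^{-p}\le C_p|I|^{1-p}\quad(0<p<1-s).
\end{equation}
The first bound follows by counting construction intervals, and the second by summing it over dyadic $t$.

The function $g:=-A\Theta$ is bounded and uniformly continuous. By Fubini's theorem, $\mu(g)=\int K\mu\,\dif\Theta$, which is the mean current through $\mathcal C$. We shall make $\mu_\eta(g)$ oscillate.

Let $b_0=M_0\delta^\nu$ on $[-2,3]$ and $b_0(x)=-x$ outside $(-3,4)$, with linear interpolation in between. Put
$$\mathcal K(b)=\sup_x\int_{-2}^3\frac{\dif y}{|x-y|^\alpha\,b(y)} .$$
By \eqref{cant}, $\mathcal K(b_0)\le C/M_0$. Let $\cB$ be the set of drifts $b$ such that $b-b_0$ is Lipschitz with compact support in $[0,1]\setminus\mathcal C$, $b>0$ on $[0,1]\setminus\mathcal C$, and $\mathcal K(b)<\eps_0$. The number $\eps_0$ comes from the next lemma, and we then fix $M_0$ so that $b_0\in\cB$.

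\begin{lemma}\label{B1}
There are $\eps_0,c_*>0$, depending only on $\alpha$, such that every stationary law $\mu$ for a drift $b\in\cB$ with $\mu(\mathcal C)=0$ satisfies $\mu(g)\ge c_*$.
\end{lemma}

\begin{proof}
Test stationarity with truncations of an even function that vanishes on $[-4,4]$, increases in $|x|$, and has derivative $x^{\alpha/2-1}$ for $x\ge5$. Since $b(x)=-x$ for $|x|\ge4$, this gives $\int|x|^{\alpha/2}\dif\mu\le C(\alpha)$.

Let $\mu^{\rm i}$ be the restriction of $\mu$ to $[-2,3]$, let $\mu^{\rm o}=\mu-\mu^{\rm i}$, and write $\mathcal I\mu=|\cdot|^{-\alpha}*\mu$. As $\mu(\mathcal C)=0$, \eqref{FP} gives $\mu^{\rm i}(\dif y)\le\mathcal I\mu(y)\,\dif y/b(y)$ on $[-2,3]$. The inequality
$$|x-y|^{-\alpha}|y-z|^{-\alpha}\le2|x-z|^{-\alpha}(|x-y|^{-\alpha}+|y-z|^{-\alpha})$$
then implies $\mathcal I\mu^{\rm i}\le4\eps_0\mathcal I\mu$. If $\eps_0\le\frac18$, it follows that $\mathcal I\mu^{\rm i}\le8\eps_0\mathcal I\mu^{\rm o}\le8\eps_0$ at each point of $[-1,2]$ where $\mathcal I\mu$ is finite. This covers almost every point for both $\dif x$ and $\dif\Theta$. In particular, $\mu^{\rm i}(\R)\le C\eps_0$.

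For small $\eps_0$, the moment bound now shows that $(K\mu^{\rm o})'\ge c_1(\alpha)>0$ on $[-1,2]$. Since $K\mu\ge0$ a.e.\ there, we also have $K\mu^{\rm o}(-1)\ge-8\eps_0$. Hence $K\mu\ge c_1-16\eps_0$ holds $\dif\Theta$-a.e. It remains to take $\eps_0$ small.
\end{proof}

The density of $L_1$ is at most $C(1+|x|)^{-1-\alpha}$. Therefore, with $r=\eta^{1/\alpha}$,
\begin{equation}\label{anti}
|Q\cap I|\le\eps r\text{ for all intervals $I$ of length }r\quad\Longrightarrow\quad\mu_\eta[b](Q)\le C\eps .
\end{equation}

\begin{lemma}\label{B2}
For every $b\in\cB$, $\liminf_{\eta\to0}\mu_\eta[b](g)\ge c_*$.
\end{lemma}

\begin{proof}
By Lemmas \ref{LA} and \ref{B1}, it suffices to show that limit points of $\mu_\eta=\mu_\eta[b]$ do not charge $\mathcal C$. Since $s(\alpha+\nu)<\alpha$, we can choose $p$ with $\nu/(\alpha+\nu)<p<1-s$. Let $V'=\delta^{-p}\1_{[-1,2]}$. By \eqref{cant}, $V$ is bounded and H\"older of order $1-p>\alpha$. For small $\eta$ we have $V\circ T\ge V$ everywhere, and \eqref{id} gives $\int(V\circ T-V)\dif\mu_\eta\le C\eta$.

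Fix $\eps\in(0,1)$ and a small $t>0$ such that $b=b_0$ on $\{\delta\le t\}$. On the set $\{\eps r\le\delta\le t\}$, for small $\eta$,
$$\frac{V\circ T-V}\eta\ge\frac{M_0\delta^\nu}{(\delta+M_0\eta\delta^\nu)^p}\ge c\min\{t^{\nu-p},\ r^{-\alpha p}(\eps r)^{\nu(1-p)}\}=ct^{\nu-p}.$$
Here we used $p>\nu$ and $\alpha p>\nu(1-p)$. So this set has $\mu_\eta$-measure at most $Ct^{p-\nu}$. By \eqref{cant} and \eqref{anti}, $\mu_\eta(\delta<\eps r)\le C\eps^{1-s}$. Every limit point therefore satisfies $\mu(\delta<t)\le Ct^{p-\nu}+C\eps^{1-s}$. Let $\eps,t\to0$.
\end{proof}

The next lemma slows the scheme down at one step size, while hardly changing $\int\dif x/b$.

\begin{lemma}\label{B3}
If $\kappa$ is small enough, then for every $b\in\cB$ there are $b_n\in\cB$ and $\eta_n\to0$ with
$$\|b_n-b\|_{C^\gamma}\to0,\qquad\limsup_{n\to\infty}\mu_{\eta_n}[b_n](g)\le0 .$$
\end{lemma}

\begin{proof}
Constants may depend on $b$ and $\kappa$, but not on $n$, which is large. The set $\mathcal C$ has $2^n\asymp\ell^{-s}$ gaps of length $\ell=(1-2\lambda)\lambda^n$, and $b=b_0$ on them. Let $\Gamma_u$ be the set of points within distance $u\ell$ of their centres. Put $v=\ell^\nu$ and $\eps=\ell^\kappa$, so that $\ell^{1-s}=\eps v$. Define
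$$r=(\eps^{4+2/\alpha}v)^{1/a},\qquad\eta=\eta_n=r^\alpha,\qquad q=\eps^2\eta v,\qquad W=\eps^2q,\qquad w=\eps^2r .$$
Then $r=\eps^{2/\alpha}W$ and $\eta v=\ell^{1+(3\alpha+1)\kappa/a}$. Hence
$$w\ll r\ll W\ll q\ll\eta v\ll\ell .$$
Since $w=\ell^{1+O(\kappa)}$ and $\gamma<a$, we can fix $\kappa$ so small that $vw^{-\gamma}\to0$.

\smallskip\noindent\emph{The perturbation.} Let $u$ be the continuous $q$-periodic function with
$$u(x)=q-x\ \text{ on }[-W,W],\qquad u(x)=\lceil\eps^{-2}\rceil q-x\ \text{ on }[W+w,q-W-w],$$
which is linear on the remaining intervals of length $w$. Let $Q$ be the union of these remaining intervals over all periods. Then $x+u(x)\in q\Z$ for $x\notin Q$. Also $q/2\le u\le2\eta v$ everywhere, and $u\ge\eta v/2$ outside $Q'=\{\operatorname{dist}(\cdot,q\Z)\le2W\}$.

Take a $C/\ell$-Lipschitz function $\vartheta$ with $\1_{\Gamma_{1/5}}\le\vartheta\le\1_{\Gamma_{2/5}}$, and set
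$$b_n=(1-\vartheta)b+\vartheta u/\eta .$$
The difference $b_n-b$ is bounded by $Cv$ and is $Cv/w$-Lipschitz. So $\|b_n-b\|_{C^\gamma}\le Cvw^{-\gamma}\to0$.

On $\Gamma_{2/5}$ we have $1/b_n\le C/v+C(\eta/q)\1_{Q'}$. By \eqref{cant} and $s>\alpha$, $\int_{\Gamma_{1/2}}|x-y|^{-\alpha}\dif y\le C\ell^{1-s}$ for all $x$. Comparing each component of $Q'$ with its period, and using $\eta\le W^\alpha$, we obtain
$$\mathcal K(b_n)-\mathcal K(b)\le\frac{C\ell^{1-s}}v+\frac{C\eta}q\Big(W^a+\frac Wq\ell^{1-s}\Big)\le C\eps .$$
Hence $b_n\in\cB$ for large $n$.

\smallskip\noindent\emph{The current.} Let $T(x)=x+\eta b_n(x)$. We have $|b_n|\le C(\delta^\nu+\delta)$. So a point with $\delta\le\ell$ is moved by at most $C\eta v=o(\ell)$, and a point with $\delta>\ell$ stays in its component of $\R\setminus\mathcal C$. In particular, the segment from $x$ to $T(x)$ meets $\Gamma_{1/20}$ only if $x\in\Gamma_{1/10}$, and $T(x)\in\Gamma_{1/8}$ only if $x\in\Gamma_{1/5}$.

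Let $Y_0\sim\mu_\eta[b_n]$ and $Y_1=T(Y_0)+L_\eta$. By \eqref{anti}, the event $\{Y_0\in Q\}\cup\{|L_\eta|>W\}$ has probability at most $Cw/r+C(r/W)^\alpha\le C\eps^2$. Outside this event, $Y_1\in\Gamma_{1/10}$ implies $T(Y_0)\in q\Z$, and hence $0\le T(Y_1)-Y_1\le2q$.

Let $\Theta_n$ be the distribution function of the uniform law on $\Gamma_{1/20}$. It is $C\ell^{s-1}$-Lipschitz. With $\rho_n$ as in \eqref{rho}, identity \eqref{id} gives
$$\rho_n(-A\Theta_n)=\frac1\eta\mE[\Theta_n(T(Y_1))-\Theta_n(Y_1)]\le C\ell^{s-1}\Big(\frac q\eta+\eps^2v\Big)\le C\eps .$$
By \eqref{cant}, the $\Theta_n$ are uniformly $s$-H\"older. Also $|\Theta_n-\Theta|\le2^{-n}$, so $-A\Theta_n\to g$ uniformly. Finally, $\rho_n(g)-\mu_\eta[b_n](g)\to0$, because $g$ is uniformly continuous and $Z_\eta-Z_t=L_\eta-L_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Start from $b^{(0)}=b_0$. Given $b^{(k)}\in\cB$, Lemma \ref{B2} provides $\eta_k'<2^{-k}$ with $\mu_{\eta_k'}[b^{(k)}](g)>\frac23c_*$. Lemma \ref{B3} then provides $b^{(k+1)}\in\cB$ and $\eta_k<2^{-k}$ with
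$$\|b^{(k+1)}-b^{(k)}\|_{C^\gamma}<2^{-k},\qquad\mu_{\eta_k}[b^{(k+1)}](g)<\tfrac13c_* .$$
By the continuity in Lemma \ref{LA}(i), we can take $b^{(k+1)}$ so close to $b^{(k)}$ that it also satisfies the finitely many strict inequalities obtained so far.

The limit $b$ of the $b^{(k)}$ satisfies \eqref{Hg}, and for all $k$,
$$\mu_{\eta_k'}[b](g)\ge\tfrac23c_*,\qquad\mu_{\eta_k}[b](g)\le\tfrac13c_* .$$
Thus $\mu_\eta[b]$ has no weak limit.

In dimension $d$, take the drift $(b(x_1),-x_2,\dots,-x_d)$. Choose $\sigma=c\,\mathbb I$ so that the first coordinate of $\sigma L$ has our normalization. The proof of Lemma \ref{LA}(i) gives a unique invariant measure for small $\eta$, and its first marginal is $\mu_\eta[b]$.
\end{proof}

\begin{remark}\label{RB}
The drift $b_0$ separates the median selection from the one-sided ones. By the proof of Lemma \ref{B2}, it has a stationary law $\mu$ with $\mu(\mathcal C)=0$. Its only other zero $x_0$ lies in $(3,4)$, where $b_0$ is linear. Let $f$ be a smooth bump function with its maximum at $0$. Testing with $t^\alpha f((x-x_0)/t)$ and letting $t\to0$ gives $\mu(\{x_0\})Af(0)=0$. So $\mu$ is absolutely continuous, and $\mu=\mu_*$.

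On the other hand, a stationary law $\mu^\eps$ for $b_0-\eps$ has $K\mu^\eps\le0$ near $\mathcal C$. Mollifying $\Theta$ gives $\mu^\eps(g)\le0$. By Lemma \ref{B1}, every limit point of $\mu^\eps$ as $\eps\downarrow0$ charges the null set $\mathcal C$. Reflection gives the same conclusion for the rule $b+\eps$.
\end{remark}

\end{document}
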